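\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\dsets}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\p}{\partial}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The loop-erased random walk Green's function:\\ optimal error exponent and general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
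\maketitle

\begin{abstract}
Bene\v{s}, Lawler and Viklund found the asymptotic probability that a chordal loop-erased random walk in a simply connected subset of $\Z^2$ uses a given edge. Their error term is an unspecified power $r^{-u}$ of the conformal radius. We prove their estimate with $u=1/2$, show that this exponent is optimal, and give a version with small relative error for all pairs of boundary points. We also remove the assumptions that the domain is simply connected and that the endpoints lie on its boundary. In a domain bounded by finitely many Jordan curves, and for any two endpoints, the rescaled probability converges at the same rate to an explicit conformally covariant limit.

The proof combines a Pfaffian identity, obtained from a flat $SL_2(\Z)$ connection, with a boundary expansion for discrete harmonic functions that requires no regularity of the boundary.
\end{abstract}

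\tableofcontents

\section{Introduction and outline of proof}
\subsection{Introduction}

Let $a,b$ be vertices of a finite connected set $A\subset\Z^2$. Choose a nearest neighbor walk $\omega$ from $a$ to $b$ in $A$ with probability proportional to $4^{-|\omega|}$, and erase its loops in chronological order. The resulting path $\eta$ is the loop-erased random walk (LERW) from $a$ to $b$. We study the probability $P(a,b;A)$ that $\eta$ uses the unoriented edge $e=[0,1]$, known as the LERW Green's function.

Suppose that $A$ is simply connected and that $a,b$ are on its boundary. Let $r$ be the conformal radius seen from $e$, and let $S=\sin\pi h$, where $h$ is the harmonic measure of a boundary arc between $a$ and $b$. Bene\v{s}, Lawler and Viklund \cite[Theorem~1.2]{BLV} proved that there are constants $c_0,u>0$ such that
\begin{equation}\label{eq:BLV}
P(a,b;A)=c_0\,r^{-3/4}S^3\left[1+O(r^{-u}S^{-1})\right]\qquad\text{if } S\ge r^{-u}.
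\end{equation}
We improve this in three ways. We show that \eqref{eq:BLV} holds with $u=1/2$ and with no larger exponent. We give an estimate with relative error $O(r^{-1/2})$ that needs no lower bound on $S$. These two results are stated in Theorem~\ref{thm:main}. Finally, we extend the scaling limit, with the same rate, to multiply connected domains and to interior endpoints.

To state the last result, let $D\ni0$ be a bounded domain whose boundary consists of finitely many disjoint Jordan curves. Let $\mathcal S_x$ be the closed unit square centered at $x$, and let $A_n=A_n(D)$ be the component of $0$ in $\{x\in\Z^2:\mathcal S_x\subset nD\}$.

\begin{theorem}\label{thm:limit}
Let $a,b$ be distinct points of $\overline D\setminus\{0\}$. There are $a_n,b_n\in A_n$, with $a_n/n\to a$ and $b_n/n\to b$, such that
\[
n^{3/4}\,P(a_n,b_n;A_n)=c_0\,\GG_D(a,b)+O(n^{-1/2}).
\]
Here $c_0$ is the constant in \eqref{eq:BLV}, the implied constant depends on $D,a,b$, and $\GG_D(a,b)$ is given by \eqref{eq:formula}. It is strictly positive, and if $\varphi$ is a conformal map onto another such domain with $\varphi(0)=0$, then
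\[
\GG_D(a,b)=|\varphi'(0)|^{3/4}\,\GG_{\varphi(D)}(\varphi(a),\varphi(b)).
\]
If $D$ is simply connected and $a,b\in\p D$, then $\GG_D(a,b)=r_D^{-3/4}S^3$, where $r_D$ is the conformal radius from $0$.
\end{theorem}

If $a\in D$, then $a_n$ is a vertex nearest to $na$. If $a\in\p D$, then $a_n$ is a boundary vertex, chosen as in \cite{BLV}. The theorem covers radial LERW, LERW between two interior points, and LERW between different boundary components. We do not compute $c_0$. Outside the chordal simply connected case we also do not identify $\GG_D$ with the Green's function of a continuum curve.

The exponent $3/4$ is due to Kenyon \cite{Kenyon}. Masson \cite{Masson} derived it from the convergence of LERW to SLE$_2$ \cite{LSW}, and Lawler \cite{Lawler} obtained an estimate up to constants in a square. Kenyon and Wilson \cite{KW} computed exact values near the starting point of the infinite LERW. The estimate \eqref{eq:BLV} is a main input to Lawler and Viklund's proof of convergence in the natural parametrization \cite{LV}. In their treatment of the radial case \cite{LVrad} they point out that a radial analogue of \eqref{eq:BLV} was not available. The radial SLE Green's function was expressed as an expectation in \cite{AKL}, and the scaling limit of the LERW curve in finitely connected domains was found by Zhan \cite{Zhan}. Rates of convergence for random walk Green's functions and Poisson kernels in rough domains were obtained in \cite{KL,BJK}. Determinants of Laplacians with monodromy on polygonal surfaces are studied in \cite{IK}.

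We use several ideas from earlier work. The branch cut comes from \cite{Kenyon,Lawler,BLV}, and the method of varying a determinant one vertex at a time from \cite{Kenyon}. Connections with values in $SL_2$ were applied to spanning forests in \cite{KenyonB,KW}, and unipotent monodromies to double dimers in \cite{Dubedat}. For Grassmann representations of LERW see \cite{HS}. The relation between harmonic spinors and slit planes is used in \cite{BLV,BLV2,KWtrunk}. Our boundary Harnack estimate is in the spirit of \cite{LSW,Chelkak,CW}, and Lemma~\ref{lem:sum} rests on an integral means bound of Pommerenke \cite[Chapter~8]{Pom}.

\subsection{Notation and set-up}

We follow \cite{BLV} where possible.
\begin{itemize}
\item We regard $\Z^2$ as a subset of $\C$ and put $w_0=\frac12-\frac i2$. We write $B(z,R)$ for an open disk. Positive constants $c,C$ may change from line to line.

\item A function on $A$ is extended by zero to $\Z^2$. We let $Lu(x)=u(x)-\frac14\sum_{y\sim x}u(y)$ and call $u$ harmonic where $Lu=0$. The restriction of $L$ to $A$ is $L_A$, and $G=G_A=L_A^{-1}$ is the random walk Green's function. By \cite[Chapter~9]{LL}, LERW from $a$ to $b$ gives a self-avoiding walk $\eta$ the probability
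\begin{equation}\label{eq:weight}
\frac{4^{-|\eta|}}{G(a,b)}\,\frac{\det L_{A\setminus\eta}}{\det L_A}.
\end{equation}
The ratio of determinants is the exponential of the random walk loop measure of the loops in $A$ that meet $\eta$. In particular $P(a,b;A)=P(b,a;A)$.

\item A \emph{cut} is an arc $\beta_0$ from $w_0$ to the complement of the domain that avoids $e$ and the vertices. Let $Q(x,y)=-1$ on the edges that it crosses and $Q(x,y)=1$ otherwise, and set
\[
L^qu(x)=u(x)-\tfrac14\sum_{y\sim x}Q(x,y)u(y),\qquad G^q=(L^q_A)^{-1},\qquad \tau_A=\frac{\det L^q_A}{\det L_A}.
\]
A loop is \emph{odd} if it crosses the cut an odd number of times, and $\frac12\log\tau_A$ is the loop measure of the odd loops in $A$. We view the functions on which $L^q$ acts as \emph{spinors}, that is, as functions on the double cover defined by the cut that take opposite values on the two sheets. Note that $L|u|\le|L^qu|$ and $|G^q|\le G$.

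\item For a domain $D$, we write $G_D$ for the Dirichlet Green's function with singularity $-\log|z-w|$. Its spinor analogue, bounded near the branch point, is $G^q_D$.

\item $\dsets$ is the family of finite sets $A\ni0$ such that $A$ and $\Z^2\setminus A$ are connected. For $A\in\dsets$, the interior $D_A$ of $\bigcup_{x\in A}\mathcal S_x$ is a Jordan domain. Let $f:D_A\to\Disk$ be conformal with $f(w_0)=0$ and $f'(w_0)=1/r_A>0$. We always assume that $r_A$ exceeds a large absolute constant.

\item $\p_eA$ is the set of edges with exactly one endpoint in $A$. As an argument of a lattice quantity, $a\in\p_eA$ stands for that endpoint. As an argument of $f$, it stands for its midpoint. We write $f(a)=e^{2i\theta_a}$ and $S=|\sin(\theta_a-\theta_b)|$.

\item For a neighbor $y$ of $0$, the expected net number of steps of the walk $\omega$ from $0$ to $y$ is
\[
J_y=\frac{G(0,a)G(y,b)-G(y,a)G(0,b)}{4\,G(a,b)}.
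\]
We call $J=J_1+iJ_i\in\C$ the \emph{mean current} at the origin.
\end{itemize}

\begin{theorem}\label{thm:main}
Uniformly in $A\in\dsets$ and distinct $a,b\in\p_eA$,
\begin{align}
P(a,b;A)&=c_0\,r_A^{-3/4}\left[S+O\big(r_A^{-1/2}\big)\right]^3,\label{eq:main1}\\
P(a,b;A)&=\frac{\pi c_0}{4}\,r_A^{1/4}\,|J|\left[1+O\big(r_A^{-1/2}\big)\right].\label{eq:main2}
\end{align}
The error term in \eqref{eq:main1} cannot be replaced by $o(r_A^{-1/2})$, even if $S\ge1/2$. Thus \eqref{eq:BLV} holds with $u=1/2$ and fails for every $u>1/2$.
\end{theorem}

No formula in terms of $S$ can have small relative error for all $a,b$, since $P=0<S$ when the two edges have the same inner endpoint. This is the reason for using $J$ in \eqref{eq:main2}. We do not claim that the exponent in \eqref{eq:main2} is optimal.

\subsection{Outline of proof and the formula for the limit}\label{sect:outline}

We begin with an exact identity. Let $0,1,a,b$ be distinct vertices of a finite connected set $A$. A \emph{cut system} consists of three arcs $\beta_0,\beta_1,\beta_2$ on the sphere, running from $w_0,a,b$ to a common point $w_\infty$ off the graph of $A$, and otherwise disjoint. The arcs avoid $e$ and all other vertices of $A$. They cross edges of $A$ transversally, each edge at most once in total. We require that a small loop around $w_\infty$, crossing each arc from right to left, meets them in the cyclic order $0,1,2$. This can be arranged by exchanging $a$ and $b$.

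Let $\mathcal E$ be the set of crossed edges, each oriented from right to left. Given $e_i=[x_i,y_i]\in\mathcal E$, $1\le i\le k$, form the list
\[
(p_1,\dots,p_{2k+4})=(0,1,a,b,x_1,y_1,\dots,x_k,y_k).
\]
Each entry has a \emph{color} $c(i)$. The first four colors are $0,0,1,2$, and $x_i,y_i$ have color $j$ if $e_i$ crosses $\beta_j$. Let $\varepsilon$ be the antisymmetric matrix with $\varepsilon_{01}=\varepsilon_{12}=\varepsilon_{20}=1$.

\begin{theorem}\label{thm:identity}
For every cut system,
\[
P(a,b;A)=\frac{\tau_A}{4\,G(a,b)}\,\Bigg|\sum_{k\ge0}\frac1{2^kk!}\sum_{e_1,\dots,e_k\in\mathcal E}Q(e_1)\cdots Q(e_k)\,\Pf\big[\varepsilon_{c(i)c(j)}\,G^q(p_i,p_j)\big]\Bigg|.
\]
\end{theorem}
\begin{proof}
See Section~\ref{sect:identity}.
\end{proof}

If $A\in\dsets$ and $a,b\in\p_eA$, we can take $\beta_1,\beta_2$ to cross no edges. For $k\ge1$ more than half of the entries then have color $0$, so the Pfaffian vanishes. We are left with the identity of \cite[Theorem~1.3]{BLV}, in the form
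\begin{equation}\label{eq:chordal}
P(a,b;A)=\tau_A\,|J^q|,\qquad J^q=\frac{G^q(0,a)G^q(1,b)-G^q(1,a)G^q(0,b)}{4\,G(a,b)}.
\end{equation}
The two factors are estimated separately.

\begin{theorem}\label{thm:loops}
There is $c_1>0$ such that $\tau_A=c_1r_A^{1/4}\big[1+O(r_A^{-1/2})\big]$ for $A\in\dsets$.
\end{theorem}
\begin{proof}
See Section~\ref{sect:loops}.
\end{proof}

\begin{theorem}\label{thm:current}
There is $c_2>0$ such that for $A\in\dsets$ and distinct $a,b\in\p_eA$,
\[
|J^q|=c_2\,|J|\,\big[1+O(r_A^{-1/2})\big],\qquad |J|=\frac4{\pi r_A}\big[S+O(r_A^{-1/2})\big]^3 .
\]
\end{theorem}
\begin{proof}
See Section~\ref{sect:current}.
\end{proof}

Both theorems rest on the boundary expansion of Section~\ref{sect:boundary}, which replaces the couplings with Brownian motion used in \cite{BLV}.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:identity}--\ref{thm:current}]
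Formulas \eqref{eq:main1} and \eqref{eq:main2} follow from \eqref{eq:chordal}, with $c_0=4c_1c_2/\pi$. To prove optimality, let
\[
A=\{x\in\Z^2:|\Re x|,|\Im x|<2n\}\setminus\big(\{n,n+1,\dots\}\cup\{n+i\}\big),
\]
so that $r_A\asymp n$. Let $a,a'$ be the boundary edges joining $n+1+i$ to $n+i$ and to $n+1$. They have the same inner endpoint, so $P(a,b;A)=P(a',b;A)$ for every $b$.

The domain $D_A$ contains $\{|z-n|<n/2,\ \Re\sqrt{n-z}>2\}$. The map $\sqrt{n-z}$ sends this set to a circular segment, nearly a half-disk of radius $\sqrt{n/2}$, and it sends $n-9$ to distance $1$ from the middle of the flat side. Comparing hyperbolic distances gives $1-|f(n-9)|\ge cn^{-1/2}$. The short boundary arc from $a$ to $a'$ has harmonic measure at least $c$ from $n-9$. Hence $|\theta_a-\theta_{a'}|\ge cn^{-1/2}$. If $b$ is chosen with $\theta_b-\theta_a\to\pi/4$, the values of $S$ for $(a,b)$ and $(a',b)$ differ by at least $cr_A^{-1/2}$, although the probabilities are equal.
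\end{proof}

We now define $\GG_D$, the continuum version of the expression in Theorem~\ref{thm:identity}. Choose $w_\infty\notin\overline D$ and arcs $\beta_0,\beta_1,\beta_2$ from $0,a,b$ to $w_\infty$, disjoint and ordered as above. We take each $\beta_j\cap D$ to be empty or a single arc made of finitely many horizontal and vertical segments, approaching $\p D$ nontangentially. This is possible because the points at which a disk contained in $D$ touches $\p D$ are dense in $\p D$. Let $\beta=D\cap\bigcup_j\beta_j$, and let $G_D^q$ be defined with the cut $\beta_0$.

Given $z_1,\dots,z_k\in\beta$, define functionals $\lambda_1,\dots,\lambda_{2k+4}$, colored as before.
\begin{itemize}
\item Near the origin, $U(z)=(\lambda_1U)\Im\sqrt z+(\lambda_2U)\Re\sqrt z+O(|z|^{3/2})$.
\item $\lambda_3U=U(a)$ if $a\in D$, and $\lambda_3U=\lim_{z\to a}U(z)/G_D(0,z)$ if $a\in\p D$. We define $\lambda_4$ in the same way at $b$.
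\item $\lambda_{2i+3}U$ and $\lambda_{2i+4}U$ are the value of $U$ at $z_i$ and its derivative along the left normal of $\beta$. On $\beta_0$ both are taken on the same sheet.
\end{itemize}
Take a Jordan domain $D'$ with $0\in D'\subset D$ and put
\[
T_D=r_{D'}^{1/4}\exp\big\{2\mu(\text{odd loops in $D$ that leave $D'$})\big\},
\]
where $\mu$ is the Brownian loop measure. This does not depend on $D'$, since for Jordan domains $D'\subset D''$ the odd loops in $D''$ that leave $D'$ have measure $\frac18\log(r_{D''}/r_{D'})$ (apply \cite[Lemma~4.1]{BLV} to dilations of the two domains). We set
\begin{equation}\label{eq:formula}
\GG_D(a,b)=\frac{T_D}{8\,(\lambda_3\otimes\lambda_4)G_D}\,\Bigg|\sum_{k\ge0}\frac1{\pi^kk!}\int_{\beta^k}\Pf\big[\varepsilon_{c(i)c(j)}(\lambda_i\otimes\lambda_j)G^q_D\big]\,|dz_1|\cdots|dz_k|\Bigg|.
\end{equation}
Entries with equal colors are zero, so the singularity of $G_D^q$ never enters. Absolute convergence is proved in Section~\ref{sect:limit}, together with Theorem~\ref{thm:limit}.

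\section{Preliminaries}\label{sect:prelim}

We work in one of two settings.
\begin{itemize}
\item[(I)] $A\in\dsets$, $\Omega=D_A$ and $r=r_A$. Constants are absolute.
\item[(II)] $A=A_n(D)$, $\Omega=nD$ and $r=n$. Constants may depend on $D$.
\end{itemize}
Continuum spinors are branched at $w_0$ in (I) and at $0$ in (II). Put $\delta=r^{-1/2}$ and $d(z)=\dist(z,\p\Omega)$. Let $\varrho(x,y)$ be the infimum of the diameters of curves joining $x$ and $y$ in $\Omega$, and let $N_R(y)$ be the component of $y$ in $\Omega\cap B(y,R)$. A function on $\Omega$ is made into a lattice function by restricting it to $A$ and extending by zero.

\subsection{Discrete harmonic functions}

We use the following standard facts; see \cite[Chapters~4 and~6]{LL} and \cite[Chapter~3]{LawlerBook}.
\begin{itemize}
\item \emph{Beurling estimate.} Brownian motion in $\Omega$, or random walk in $A$, started at $x$ travels distance $R$ before exiting with probability at most $C(d(x)/R)^{1/2}$.

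\item From a vertex with $d\le R$, the walk leaves $A$ within $CR^2$ steps with probability at least $c$. Hence, for all $y$,
\begin{equation}\label{eq:time}
\sum_{x:\,d(x)\le R}G(y,x)\le CR^2,\qquad \sum_{x\in A}G(y,x)\,d(x)^{-3}\le C .
\end{equation}
Similarly $G_\Omega(x,y)\le C$ if $|x-y|\ge c\,d(y)$.

\item The potential kernel satisfies $\frac\pi2\mathfrak a(x)=\log|x|+k_0+O(|x|^{-2})$ for a constant $k_0$. Also $G_{\Z^2\setminus\{0\}}(y,x)\le C\log(2+|x|)$.

\item \emph{Difference estimate.} If $|u|\le1$ and $|Lu|\le R^{-2}$ on $B(x,R)$, then the discrete gradient satisfies $|\nabla u(x)|\le C/R$.

\item If $U$ is a continuum harmonic function with $|U|\le1$ on $B(x,R)$, $R\ge2$, then $|LU(x)|\le CR^{-4}$ by Taylor's formula. Suppose instead that $U$ is harmonic with $|U|\le1$ on $N_R(x)$, that it vanishes on $\p\Omega$, and that $R\ge c\,d(x)$. The Beurling estimate then gives
\begin{equation}\label{eq:consistent}
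|LU(x)|\le CR^{-1/2}d(x)^{-7/2}.
\end{equation}

\item If $\chi Lu=0$ on $A$, summation by parts gives the Caccioppoli identity
\begin{equation}\label{eq:cacc}
\sum_{x\sim y}\big(\chi(x)u(x)-\chi(y)u(y)\big)^2=\sum_{x\sim y}u(x)u(y)\big(\chi(x)-\chi(y)\big)^2 .
\end{equation}
\end{itemize}

\subsection{Green's functions}

Write $E=\frac\pi2G-G_\Omega$ and $E^q=\frac\pi2G^q-G^q_\Omega$.

\begin{lemma}\label{lem:green}
For distinct $x,y\in A$ we have $E(x,y)=O(\varrho(x,y)^{-1/2})$. In setting \textup{(I)},
\begin{equation}\label{eq:diag}
\tfrac\pi2G(0,0)=\log r_A+k_0+O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:green1}
E(x,y)=O\big(d(y)^{-1/2}+|x-y|^{-2}\big).
\end{equation}
We may assume that $R=d(y)$ is large, since otherwise both Green's functions are bounded. Consider, on all of $\Z^2$,
\[
u(x)=\tfrac\pi2[G(x,y)+\mathfrak a(x-y)]-k_0,\qquad U(x)=G_\Omega(x,y)+\log|x-y|.
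\]
Then $u$ is harmonic in $A$, and $u-U=O(R^{-2})$ off $A$. On $B(y,3R/4)$ the function $U$ is harmonic with bounded oscillation, so $LU=O(R^{-4})$ on $B(y,R/2)$. Elsewhere in $A$ we have $d(x)\le3|x-y|$, and we use \eqref{eq:consistent} and $L\log|x-y|=O(|x-y|^{-4})$. In both cases $|LU|\le CR^{-1/2}d^{-3}$. By \eqref{eq:time}, $u-U=O(R^{-1/2})$. This gives \eqref{eq:green1}. It also gives \eqref{eq:diag}, because the conformal radii at $0$ and $w_0$ differ by $O(1)$.

Now let $m(R)$ be the maximum of $|E(x,y)|$ over pairs with $\varrho(x,y)\ge R$. It is bounded by \eqref{eq:green1}. Consider such a pair, with $R$ large. If $d(y)\ge R$, then $E(x,y)=O(R^{-1/2})$ by \eqref{eq:green1}, so suppose $d(y)<R$. By \eqref{eq:consistent} and \eqref{eq:time}, there is a function $u=E(\cdot,y)+O(R^{-1/2})$ that is harmonic in $A\setminus N_{R/20}(y)$.

On $N_{R/4}(y)$, let $\chi$ be a smooth function of $|z-y|/R$ that equals $0$ for $|z-y|\le R/10$ and $1$ for $|z-y|\ge R/5$. Let $\chi=1$ elsewhere. Then
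\[
u(x)=\sum_zG(x,z)\,L(\chi u)(z),\qquad |L(\chi u)|\le C\big(R^{-1}|\nabla u|+R^{-2}|u|\big),
\]
and only the $O(R^2)$ vertices near which $\chi$ varies contribute. For these, $G(x,z)\le C(d(z)/R)^{1/2}$ by \eqref{eq:green1} and the Beurling estimate. Also $\sum|\nabla u|^2\le C(m(R/20)+R^{-1/2})^2$ by \eqref{eq:cacc}.

Fix a small $\kappa>0$. By Cauchy--Schwarz, the vertices with $d(z)\le\kappa R$ contribute at most $C\kappa^{1/2}(m(R/20)+R^{-1/2})$. At the other vertices, \eqref{eq:green1} with the variables exchanged and the difference estimate give $|L(\chi u)|\le C_\kappa R^{-5/2}$. For small $\kappa$ we obtain $m(R)\le\frac1{10}m(R/20)+CR^{-1/2}$, and hence $m(R)=O(R^{-1/2})$.
\end{proof}

\subsection{Spinors}

\begin{lemma}\label{lem:branch}
Let $u$ be a spinor with $L^qu=0$ and $|u|\le C$ in $B(w_0,R)$. Then $|u(x)|\le C(|x-w_0|/R)^{1/2}$.

Suppose also that $u=U+O(R^{-1/2})$, where $U$ is a continuum harmonic spinor with $|U|\le C$. Write $U=\alpha_0\Im\sqrt z+\alpha_1\Re\sqrt z+O(|z|^{3/2})$, with $z$ measured from the branch point. Then
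\[
\mathsf M\binom{u(0)}{u(1)}=\binom{\alpha_0}{\alpha_1}+O(R^{-1}),
\]
where $\mathsf M$ is an absolute real $2\times2$ matrix.
\end{lemma}

\begin{proof}
Reflection in the line through $0$ and $w_0$ lifts to an involution of the double cover. It fixes the points above one half of the line and exchanges the sheets above the other half. The even and odd parts of $u$ therefore each vanish on a diagonal half-line. Their absolute values are subharmonic, and the first claim follows from the Beurling estimate.

For the second claim, let the cut run horizontally to the right from $w_0$. Let $h_0(x)$ be the probability that the walk from $x$ first visits $\mathbb N=\{0,1,2,\dots\}$ at $0$. By symmetry in the real axis, $L^qh_0=0$ off $\{0,1\}$.

Off $\mathbb N$, the function $\phi(x)=\Re\sqrt{-x}$ satisfies $L\phi=O(|x|^{-7/2})$. So $v=\phi-G_{\Z^2\setminus\mathbb N}L\phi=\phi+O(1)$ is harmonic off $\mathbb N$ and zero on $\mathbb N$. The function $v(x-1)-v(x)$ is bounded, harmonic off $\mathbb N$, and zero on $\mathbb N\setminus\{0\}$. By recurrence it equals $v(-1)h_0(x)$, and $v(-1)\ne0$ because $v(-k)\to\infty$. Apply the difference estimate to $v-\phi$, using odd reflection near $\mathbb N$. This gives, for a constant $\gamma\neq0$,
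\[
h_0(x)=\gamma|x|^{-1/2}\sin(\tfrac12\arg x)+O(|x|^{-1}).
\]
Reflecting by $x\mapsto1-\bar x$ yields a spinor $h_1$ with the same properties and with the cosine in place of the sine.

Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|x|\le R/4$ and to $0$ for $|x|\ge R/2$. Then
\[
0=\sum_xu(x)L^q(\chi h_j)(x)=\sum_{k=0,1}L^qh_j(k)\,u(k)+\sum_{|x|\ge R/5}u(x)L^q(\chi h_j)(x).
\]
In the last sum, replace $u$ by $U$, $h_j$ by its leading term, and the sum by an integral. By the difference estimate the error is $O(R^{-1})$. By Green's formula and the orthogonality of Fourier modes, the integral is an absolute nonzero multiple of $\alpha_j$.
\end{proof}

\begin{lemma}\label{lem:twisted}
Fix a small $\kappa>0$ and let $|y|\ge\kappa r$. If $\varrho(x,y)\ge\kappa^2r$, then $E^q(x,y)=O(\delta)$. Otherwise $E^q(x,y)-E(x,y)=O(\delta)$, where $x$ is lifted to the double cover along a curve from $y$ of diameter less than $\kappa^2r$. The constants depend on $\kappa$.
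\end{lemma}

\begin{proof}
Put $R=\kappa|y|$ and $N_R=N_R(y)$, and regard $E,E^q$ as functions of $x$. Note that $d(y)\le CR$. Let $m$ be the maximum of $|E^q|$ on the vertices of $A\setminus N_R$ adjacent to $N_R$.

On $N_{2R}$ the double cover is trivial, and $G_\Omega-G_\Omega^q$ is harmonic and bounded. So $|L(E^q-E)|\le C\delta d^{-3}$ in $N_R$ by \eqref{eq:consistent}. Lemma~\ref{lem:green} and \eqref{eq:time} give
\begin{equation}\label{eq:inner}
|E^q-E|\le m+C\delta\quad\text{in }N_R .
\end{equation}
Near the origin $G_\Omega^q=O(\delta(1+|x|)^{1/2})$. Hence, off $N_{R/2}$,
\[
|L^qE^q|\le C\delta\big(d^{-3}+(1+|x|)^{-7/2}\big).
\]
Also $E^q=O(\delta)$ at $0$ and $1$, by Lemma~\ref{lem:branch}. Stop the walk when it visits $N_{R/2}\cup\{0,1\}$ or leaves $A$. Using \eqref{eq:inner}, we get
\begin{equation}\label{eq:outer}
|E^q(x)|\le p(x)\,m+C\delta,\qquad x\notin N_{R/2},
\end{equation}
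where $p(x)$ is the probability of reaching $N_{R/2}$ before leaving $A$. From distance about $R$ from $y$, the walk has probability at least $c$ of encircling $B(0,C|y|)$ before it enters $B(y,R/2)$, and this forces it to leave $A$. Thus $m\le(1-c)m+C\delta$, so $m=O(\delta)$. The lemma follows from \eqref{eq:inner}, \eqref{eq:outer} and Lemma~\ref{lem:green}.
\end{proof}

\section{The Pfaffian identity: proof of Theorem~\ref{thm:identity}}\label{sect:identity}

When $a$ and $b$ are not on the same boundary component, the path can wind around the endpoints, and signs alone do not give all topological classes the same weight. We use matrices instead.

For $u,v\in\R^2$ let $\langle u,v\rangle=u^1v^2-u^2v^1$ and $T_vu=u+2\langle v,u\rangle v$. Then $HT_vH^{-1}=T_{Hv}$ for $H\in SL_2$, and
\begin{equation}\label{eq:traces}
\begin{split}
\tr T_uT_v&=2-4\langle u,v\rangle^2,\\
\tr T_uT_vT_w&=2-4\big(\langle u,v\rangle^2+\langle v,w\rangle^2+\langle w,u\rangle^2\big)+8\langle u,v\rangle\langle v,w\rangle\langle w,u\rangle .
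\end{split}
\end{equation}
Let $\vv_0=(1,0)$, $\vv_1=(0,1)$ and $\vv_2=(-1,-1)$, so that $\langle\vv_j,\vv_k\rangle=\varepsilon_{jk}$. The matrices
\[
M_0=-T_{\vv_0}=-\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad M_1=T_{\vv_1}=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad M_2=T_{\vv_2}=\begin{pmatrix}-1&2\\-2&3\end{pmatrix}
\]
satisfy $M_0M_1M_2=I$.

Shorten $\beta_1,\beta_2$ slightly, so that they start at points $w_1,w_2$ close to $a,b$. The holonomy $H(\omega)$ of a path is the product, from left to right, of a factor $M_j$ for each right-to-left crossing of $\beta_j$ and a factor $M_j^{-1}$ for each opposite crossing. The holonomy around $w_\infty$ is trivial, so $H$ is a homotopy invariant on the sphere punctured at $w_0,w_1,w_2$.

\begin{lemma}\label{lem:holonomy}
Let $\eta$ be a self-avoiding walk from $a$ to $b$ that uses $e$. Let $\eta_0,\eta_1$ be the two parts of $\eta\setminus e$, oriented to start at $0$ and $1$. Put $y_i=H(\eta_i)\vv_1$ if $\eta_i$ ends at $a$, and $y_i=H(\eta_i)\vv_2$ if it ends at $b$. Then $\langle\vv_0,y_0\rangle\langle\vv_0,y_1\rangle$ equals $1$ if $\eta_0$ ends at $a$, and $-1$ otherwise.
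\end{lemma}

\begin{proof}
Three disjoint arcs lead from the midpoint of $e$ to the punctures. In counterclockwise order, they are the segment to $w_0$, the arc along $\eta_1$, and the arc along $\eta_0$. A loop that runs counterclockwise around this tripod is contractible on the punctured sphere. Therefore
\[
T_{\vv_0}T_{y_1}T_{y_0}=-I .
\]
The product of any two of these three matrices has trace $-2$, so by \eqref{eq:traces} the three pairings of $\vv_0,y_1,y_0$ are $\pm1$. The second formula in \eqref{eq:traces} then gives $\langle\vv_0,y_1\rangle\langle y_1,y_0\rangle\langle y_0,\vv_0\rangle=1$. Hence
\[
\langle\vv_0,y_0\rangle\langle\vv_0,y_1\rangle=\langle y_0,y_1\rangle=\pm\langle\vv_1,H(\eta)\vv_2\rangle,
\]
with the plus sign exactly when $\eta_0$ ends at $a$.

The matrix $H(\eta)$ lies in the group generated by $M_1$ and $M_2$. In the basis $\vv_1,\vv_2$, these generators have even off-diagonal entries and diagonal entries congruent to $1$ modulo $4$. Products and inverses preserve this property. So $\langle\vv_1,H(\eta)\vv_2\rangle\equiv1\pmod4$, and since it is $\pm1$, it equals $1$.
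\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Attach to each $x\in A$ a pair $\phi_x=(\phi^1_x,\phi^2_x)$ of anticommuting variables, and let $\int$ extract the coefficient of $\prod_x\phi_x^1\phi_x^2$. Put $\psi^j_x=\langle\vv_j,\phi_x\rangle$ and
\[
\mathcal H=\sum_{x\in A}\phi^1_x\phi^2_x-\frac14\sum_{[x,y]\subset A}\langle\phi_x,H([x,y])\phi_y\rangle,\qquad Z=\int\psi^0_0\,\psi^0_1\,\psi^1_a\,\psi^2_b\;e^{\mathcal H}.
\]
Each edge appears once in $\mathcal H$, and its term does not depend on the orientation. We compute $Z$ in two ways.

First expand the exponential. Each vertex must carry exactly two variables, so the edge terms join the four marked vertices in pairs by two disjoint self-avoiding walks. At a single vertex, $\int\langle u,\phi\rangle\langle\phi,\phi'\rangle=-\langle u,\phi'\rangle$ and $\int\langle u,\phi\rangle\langle v,\phi\rangle=\langle u,v\rangle$ for $u,v\in\R^2$. So a walk $\omega$ from a vertex of color $j$ to a vertex of color $k$ contributes $4^{-|\omega|}\langle\vv_j,H(\omega)\vv_k\rangle$. This is multiplied by the sign of the pairing and by the integral of $e^{\mathcal H}$ over the remaining vertices.

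Suppose that $0$ is joined to $1$ by $\omega$, and $a$ to $b$. Either $\omega=e$, or $\omega\cup e$ is a simple cycle, one side of which contains neither $w_1$ nor $w_2$. In both cases $H(\omega)\in\{I,M_0^{\pm1}\}$, so $\langle\vv_0,H(\omega)\vv_0\rangle=0$.

In the other two pairings, the two walks form with $e$ a self-avoiding walk $\eta$ from $a$ to $b$. The sign of the pairing is $-1$ if $0$ is joined to $a$, and $+1$ otherwise. By Lemma~\ref{lem:holonomy} the total sign is always $-1$. A simple cycle in $A\setminus\eta$ has all three punctures on one side, so its holonomy is trivial. After a change of variables by a matrix of $SL_2$ at each vertex, the remaining integral is therefore $\det L_{A\setminus\eta}$. By \eqref{eq:weight},
\[
Z=-4\sum_{\eta\supset e}4^{-|\eta|}\det L_{A\setminus\eta}=-4\,P(a,b;A)\,G(a,b)\det L_A .
\]

Second, inserting the definition of $M_j$ gives
\[
\mathcal H=\sum_{x,y\in A}\phi^1_x\,L^q(x,y)\,\phi^2_y+\frac12\sum_{[x,y]\in\mathcal E}Q(x,y)\,\psi^j_x\psi^j_y,
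\]
where $j$ is the color of the edge. The first sum defines a Gaussian Grassmann integral with total mass $\det L_A^q$, in which $\psi^j_x\psi^k_y$ has expectation $\varepsilon_{jk}G^q(x,y)$. Expand the exponential of the second sum and apply Wick's formula. This shows that $Z/\det L^q_A$ is the series in the theorem.
\end{proof}

\section{Harmonic functions near the boundary}\label{sect:boundary}

In this section $\Omega$ is simply connected, in either setting. In setting (II) we prolong each boundary edge from its midpoint to $\p\Omega$, within the square of its outer endpoint.

\subsection{Conformal coordinates}

Let $f:\Omega\to\Disk$ be conformal with $f(w_0)=0$ and $f'(w_0)>0$. Put $F=X+iY=-i\log f$, so that $X$ is defined modulo $2\pi$ and $Y=G_\Omega(\cdot,w_0)$. With $z=F(x)$ and $w=F(y)$,
\begin{equation}\label{eq:explicit}
G_\Omega(x,y)=\log\left|\frac{\sin\frac12(z-\bar w)}{\sin\frac12(z-w)}\right|,\qquad
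G^q_\Omega(x,y)=\log\left|\frac{\tan\frac14(z-\bar w)}{\tan\frac14(z-w)}\right|.
\end{equation}
Koebe's theorem gives $|f'|\asymp(1-|f|)/d$. Together with the Beurling estimate, it shows that $f$ maps a curve of diameter $\ell$ to a curve of diameter at most $C\delta\ell^{1/2}$. In particular, $f$ changes by $O(\delta)$ along an edge.

Let $g=\frac\pi2G(\cdot,0)$. Using Lemma~\ref{lem:green} we obtain
\begin{gather}
E(x,y)=O\big(\delta/|f(x)-f(y)|\big),\label{eq:Econf}\\
g=Y+O(\delta),\qquad g+Y\le C\delta d^{1/2}\qquad\text{where }Y\le1.\label{eq:gY}
\end{gather}

We call $t$ a \emph{scale} if $K\delta\le t\le1/K$. Here $K$ is a large constant that may increase from one statement to the next. For $\xi\in\R$, let
\[
\mathcal Q_t=\mathcal Q_t(\xi)=\{x\in A:|F(x)-\xi|<t\},\qquad\|u\|_t=\max_{\mathcal Q_t}|u| .
\]
Suppose that $V$ is harmonic in $B(\xi,3t/2)$, vanishes on $\R$, and satisfies $|\nabla V|\le M$. Then $V\circ F=O(MY(x))$ at the neighbors of $x\in\mathcal Q_t$ and on $B(x,c\,d(x))$. Hence
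\begin{equation}\label{eq:LV}
|L(V\circ F)|\le CM\,Yd^{-4}\le CM\delta\,d^{-3}\quad\text{on }\mathcal Q_t .
\end{equation}

Let $B_t$ be the set of vertices within distance $c\,d(z_t)$ of $z_t=F^{-1}(\xi+it)$, for a small $c$. Note that $d(z_t)\ge c(t/\delta)^2$ is large. The first bound in \eqref{eq:time} and the strong Markov property give
\begin{equation}\label{eq:hit}
\Prob^x(\text{the walk hits $B_t$ before leaving $A$})\ge c\min_{y\in B_t}G(x,y).
\end{equation}

\subsection{Two estimates up to constants}

\begin{lemma}\label{lem:BHP}
Let $t$ be a scale.
\begin{itemize}
\item[(i)] If $|f(x)-f(y)|\ge t$, then $G(x,y)\le Cg(y)/t$.
\item[(ii)] If $u$ is harmonic in $\mathcal Q_t$, then $|u|\le Ct^{-1}\|u\|_t\,g$ on $\mathcal Q_{t/2}$.
\item[(iii)] The walk from $0$ hits $\mathcal Q_t$ before leaving $A$ with probability at most $Ct$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $Y(y)\ge t/8$, then $g(y)\ge c(1-|f(y)|)$, and the claim follows from \eqref{eq:Econf} and $G_\Omega(x,y)\le2(1-|f(y)|)/t$. Otherwise take $\xi=X(y)$ and $s=t/3$, so that $y\in\mathcal Q_{s/2}$ and $x\notin\mathcal Q_{2s}$. By the maximum principle there is a lattice path $\gamma$ from $x$ to $y$ on which $G(\cdot,y)\ge G(x,y)$.

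Start a walk at $z\in B_s$, and stop it when it leaves $A$ or the half-annulus $\{\frac45s<|F-\xi|<\frac54s\}$. The harmonic function
\[
V(w)=\cos\big(\alpha\log(|w-\xi|/s)\big)\sinh\big(\alpha\arg(w-\xi)\big),\qquad\alpha=\frac{\pi}{2\log(5/4)},
\]
vanishes on both circular sides and on the right base, and it is at least $c$ on $F(B_s)$. When the walk leaves $A$, evaluate $V\circ F$ at the point where the exit edge reaches $\p\Omega$. The drift of $V\circ F$ along the walk is then $O(s^{-1}\delta d^{-3})$ per step, and $O(\delta/s)$ in total by \eqref{eq:time}. So the walk exits through the left base with probability at least $c$. By symmetry the same holds for the right base.

A path exiting on the left and a path exiting on the right together separate $x$ from $y$. Hence $\gamma$ meets all paths of one of the two kinds, and the walk hits $\gamma$ with probability at least $c$. Thus $G(z,y)\ge cG(x,y)$ on $B_s$. By \eqref{eq:hit} and \eqref{eq:gY}, $G(0,y)\ge csG(x,y)$.

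(ii) and (iii). Let $u,v$ be harmonic in $\mathcal Q_t\setminus\mathcal Q_{0.6t}$. Let $\chi$ be a Lipschitz function of $|F-\xi|/t$ that equals $1$ on $\mathcal Q_{0.75t}$ and $0$ off $\mathcal Q_{0.85t}$. For an edge of $A$, Koebe's theorem bounds $|F(x)-F(y)|^2$ by a constant times the area of $F(B(x,1/4))$. So the sum of $(\chi(x)-\chi(y))^2$ over the edges of $A$ is bounded. By Cauchy--Schwarz, and by \eqref{eq:cacc} with a second cutoff of the same kind,
\begin{align*}
\Big|\sum_{x\in A}\chi\,(uLv-vLu)\Big|&=\frac14\Big|\sum_{[x,y]\subset A}(\chi(x)-\chi(y))\big(v(x)u(y)-u(x)v(y)\big)\Big|\\
&\le C\max|u|\,\max|v|,
\end{align*}
where the maxima are over $\mathcal Q_t\setminus\mathcal Q_{0.6t}$.

For (ii), take $v=G(\cdot,y)$ with $y\in\mathcal Q_{t/2}$. The left side is $|u(y)|$, and (i) bounds $v$. For (iii), take $v=G(\cdot,0)=O(t)$ and let $u$ be the hitting probability of $\mathcal Q_{t/2}$. The left side is then $u(0)$.
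\end{proof}

The Beurling estimate alone would give the next lemma with exponent $1$ in place of $12/11$. That would cost a logarithm in all our error terms.

\begin{lemma}\label{lem:sum}
For every scale $t$, $\displaystyle\sum_{\mathcal Q_t}g\,Yd^{-4}\le Ct^2(\delta/t)^{12/11}$.
\end{lemma}

\begin{proof}
Every univalent function $\varphi$ on $\Disk$ satisfies
\begin{equation}\label{eq:means}
\int_\Disk(1-|z|^2)^{-1/4}\,|\varphi'(z)|^{-1}\,d^2z\le C\,|\varphi'(0)|^{-1}.
\end{equation}
To make the uniformity clear we recall Pommerenke's argument, in the form used by Shimorin \cite{Shimorin}. By dilation we may assume that $\varphi$ is smooth on $\overline\Disk$. The function $h=(\varphi')^{-1/2}$ satisfies $h''=-\frac12S_\varphi h$, where the Schwarzian derivative obeys $|S_\varphi|\le6(1-|z|^2)^{-2}$. Hence
\[
\int_\Disk|h''|^2(1-|z|^2)^{15/4}\,d^2z\le9\int_\Disk|h|^2(1-|z|^2)^{-1/4}\,d^2z .
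\]
Both integrals are diagonal in the Taylor coefficients of $h$. For $h=z^k$ their ratio tends to $\frac34\cdot\frac74\cdot\frac{11}4\cdot\frac{15}4>9$ as $k\to\infty$. So the integral on the right is controlled by a fixed number of coefficients. These are $O(|h(0)|)$ by the distortion theorem, which proves \eqref{eq:means}.

Let $\varphi=f^{-1}$, and let $T$ be an automorphism of $\Disk$ with $T(0)=(1-t)e^{i\xi}$. Then $|T'|\asymp t$ on the preimage of $\Disk\cap B(e^{i\xi},2t)$, and $|(\varphi\circ T)'(0)|\ge ct^2r$ by the distortion theorem. Koebe's theorem and \eqref{eq:means} for $\varphi\circ T$ give
\[
\sum_{\mathcal Q_t}Y^{11/4}d^{-3}\le C\int_{\Disk\cap B(e^{i\xi},2t)}(1-|w|)^{-1/4}|\varphi'(w)|^{-1}\,d^2w\le\frac{Ct^{11/4}}{t^2r}=C\delta^2t^{3/4}.
\]
By Lemma~\ref{lem:BHP}(iii) and \eqref{eq:time}, $\sum_{\mathcal Q_t}gd^{-3}\le Ct$. Since $gd^{-11/4}\le C\delta$, H\"older's inequality yields
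\[
\sum_{\mathcal Q_t}gYd^{-4}\le\Big(\sum_{\mathcal Q_t}gd^{-3}\Big)^{7/11}\Big(C\delta\sum_{\mathcal Q_t}Y^{11/4}d^{-3}\Big)^{4/11}\le Ct^{10/11}\delta^{12/11}.\qedhere
\]
\end{proof}

\subsection{The boundary expansion}

Let $s$ be a scale. We call $(v,V)$ a \emph{matched pair} at $(\xi,s)$ if
\begin{itemize}
\item $V$ is harmonic in $B(\xi,2s)$, vanishes on $\R$, and is $O(s)$;
\item $v$ is discrete harmonic in $\mathcal Q_s$, and $v=V\circ F+O(\delta)$ there.
\end{itemize}
For example, $(g,Y)$ is matched. Here and below, $X$ and $Y$ also denote the coordinates in the half-plane.

\begin{lemma}\label{lem:decomp}
Let $(v,V)$ be matched at $(\xi,s)$, and suppose that $\nabla V$ vanishes to order $m\in\{1,2\}$ at $\xi$. Let $t_0=2^{-N}s$, $N\ge1$, be a scale. Then $v=u_*+\sum_tu_t$, with the sum over $t=s,s/2,\dots,2t_0$, where $u_*$ is harmonic in $\mathcal Q_{t_0}$, $u_t$ is harmonic in $\mathcal Q_{t/4}$, and
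\[
\|u_*-V\circ F\|_{t_0}\le C\delta(t_0/s)^m,\qquad\sum_tt^{-m}\|u_t\|_{t/4}\le C\delta s^{-m}.
\]
\end{lemma}

\begin{proof}
Let $\rho=L(V\circ F)$ on $\mathcal Q_s$. On $\mathcal Q_t$ we can use \eqref{eq:LV} with $M=C(t/s)^m$. Put
\[
u_*=V\circ F-G(\rho1_{\mathcal Q_{t_0}}),\qquad u_t=-G(\rho1_{\mathcal Q_t\setminus\mathcal Q_{t/2}}).
\]
The bound on $u_*$ follows from \eqref{eq:time}. By Lemma~\ref{lem:BHP}(i) and Lemma~\ref{lem:sum},
\[
\|u_t\|_{t/4}\le C(t/s)^m\,t^{-1}\sum_{\mathcal Q_t}gYd^{-4}\le C(t/s)^m\,\delta\,(\delta/t)^{1/11},
\]
and the last factor is summable over $t$. The remainder $v-V\circ F+G(\rho1_{\mathcal Q_s})$ is harmonic and $O(\delta)$ in $\mathcal Q_s$. We add it to $u_s$.
\end{proof}

\begin{proposition}\label{prop:first}
If $(v,V)$ is matched at $(\xi,s)$, then for $x\in\mathcal Q_{s/2}$,
\[
\frac{v(x)}{g(x)}=\p_YV(X(x))+O\left(\frac\delta s+\frac{Y(x)^2}{s^2}\right).
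\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:BHP}(ii), $v/g=O(1)$, so we may assume that $Y(x)/s$ is small. Replacing $s$ by $s/4$, we may take $\xi=X(x)$. Subtracting a multiple of $(g,Y)$, we may also assume that $\nabla V(\xi)=0$.

Apply Lemma~\ref{lem:decomp} with $m=1$ and $t_0\asymp\max\{Y(x),K\delta\}$, chosen so that $x\in\mathcal Q_{t_0/8}$. Lemma~\ref{lem:BHP}(ii) gives $\sum_t|u_t(x)|\le Cg(x)\delta/s$. If $Y(x)\le K\delta$, it gives the same bound for $u_*(x)$, since $\|u_*\|_{t_0}\le Ct_0^2/s$. If $Y(x)>K\delta$, then $g(x)\asymp t_0$. As $V$ is odd in $Y$, we then have $|u_*(x)|\le C(Y(x)^3/s^2+\delta t_0/s)$.
\end{proof}

Here is a first application. For $y\in B_t$, the pair $(\frac\pi2tG(\cdot,y),\,tG_\Omega(\cdot,y))$ is matched at $(\xi,t/4)$ by \eqref{eq:Econf}. Hence
\begin{equation}\label{eq:lower}
G(x,y)\ge c\,g(x)/t\qquad\text{if }y\in B_t,\ x\in\mathcal Q_{t/8},\ Y(x)=O(\delta).
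\end{equation}

For the rest of this section we are in setting (I). Let $Y(x)\le1$. By \eqref{eq:explicit}, as $y\to w_0$,
\begin{align*}
G_\Omega(x,y)&=Y+2\sinh Y\,\Re\big(e^{-iX}f(y)\big)+O(|f(y)|^2),\\
G^q_\Omega(x,y)&=4\sinh(Y/2)\,\Re\big(e^{-iX/2}\sqrt{f(y)}\big)+O(|f(y)|^{3/2}),
\end{align*}
where $X+iY=F(x)$. Define
\begin{align*}
v_1&=\frac{\pi r}4\big[G(\cdot,1)-G(\cdot,0)+i\big(G(\cdot,i)-G(\cdot,0)\big)\big],\\
v_{1/2}&=\frac{\pi\sqrt r}4\sum_{k=0,1}(\mathsf M_{1k}+i\mathsf M_{0k})\,G^q(\cdot,k).
\end{align*}
For $v_1$ apply Lemma~\ref{lem:green} and the difference estimate in $y$. For $v_{1/2}$ apply Lemmas~\ref{lem:twisted} and~\ref{lem:branch}. We obtain
\begin{equation}\label{eq:vk}
v_k=k^{-1}e^{ikX}\sinh(kY)+O(\delta),\qquad k=\tfrac12,\,1.
\end{equation}
So $v_1$ and $v_{1/2}$ belong to matched pairs at every $\xi$, at a scale of order one. Since $X$ is arbitrary, \eqref{eq:vk} also shows that $\mathsf M$ is invertible.

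To treat nearby endpoints we need to differentiate Proposition~\ref{prop:first} along the boundary. Let $a,a'$ be consecutive boundary edges, with $\xi=X(a)<X(a')$. Put
\[
\Delta u=\frac{u(a')}{g(a')}-\frac{u(a)}{g(a)},\qquad v_*=\Im(e^{-i\xi}v_1),\qquad\sigma=\Delta v_* .
\]
Proposition~\ref{prop:first} gives $\sigma=O(\delta)$. The number $\sigma$ can be far smaller than this, or zero, but by planarity it controls all other increments.

\begin{lemma}\label{lem:monotone}
We have $\sigma\ge0$. If $t$ is a scale and $u$ is harmonic in $\mathcal Q_t$, then $|\Delta u|\le Ct^{-2}\|u\|_t\,\sigma$.
\end{lemma}

\begin{proof}
It suffices to find $\kappa>0$ such that $\Delta(v_*+u)\ge0$ for all real harmonic $u$ with $\|u\|_t\le\kappa t^2$, provided that $K\ge1/\kappa$. Suppose that the inequality fails. Then for some $\alpha\in\R$, the function $w=v_*+u-\alpha g$ satisfies $w(a)>0>w(a')$. Proposition~\ref{prop:first} and Lemma~\ref{lem:BHP}(ii) give $\alpha=O(\kappa t)$, and then, on $\mathcal Q_{t/2}$,
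\begin{equation}\label{eq:w}
w/g=X-\xi+O(\kappa t),\qquad w=(X-\xi)Y+O(\kappa t^2).
\end{equation}

Let $R=d(z_{t/4})$. Near $z_{t/4}$, the harmonic function $(X-\xi)Y$ on $\Omega$ has gradient of order $t^2/R$ and second derivatives $O(t^2/R^2)$. By \eqref{eq:w} and the difference estimate, its discrete gradient differs from that of $w$ by $O(\kappa t^2/R)$. So for small $\kappa$ there is a straight lattice segment of length $cR$ along which $w$ is strictly increasing. It starts at a vertex with $X-\xi\le-ct$ and ends at one with $X-\xi\ge ct$, where $c$ does not depend on $\kappa$.

Continue both ends to the boundary by lattice paths that follow the curves on which $X$ is constant. Along these paths $X$ varies by $O(\delta)$. By \eqref{eq:w}, $w<0$ on the left path and $w>0$ on the right one. After erasing loops we have a lattice crosscut $\gamma\subset\mathcal Q_{t/2}$ around $a$ and $a'$. Along $\gamma$, from left to right, all vertices with $w<0$ precede all vertices with $w>0$.

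By the maximum principle, there is a path from $a$ to $\gamma$ on which $w>0$, and a path from $a'$ to $\gamma$ on which $w<0$. These paths are disjoint and lie in the Jordan domain cut off by $\gamma$. The first starts to the left of the second and ends to its right, which is impossible.
\end{proof}

\begin{proposition}\label{prop:second}
If $(v,V)$ is matched at $\xi$ at a scale of order one, then
\[
\Delta v=\big[\p_X\p_YV(\xi)+O(\delta)\big]\,\sigma .
\]
\end{proposition}

\begin{proof}
The claim is exact for the pairs $(g,Y)$ and $(v_*,\sin(X-\xi)\sinh Y)$. After subtracting bounded multiples of these, $\nabla V$ vanishes to order $2$ at $\xi$. Apply Lemma~\ref{lem:decomp} with $m=2$ and $t_0\asymp K\delta$, and apply Lemma~\ref{lem:monotone} to each piece. Since $\|u_*\|_{t_0}\le Ct_0^3$, we get $|\Delta v|\le C\delta\sigma$.
\end{proof}

\section{The loop term: proof of Theorem~\ref{thm:loops}}\label{sect:loops}

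We enlarge $A$ one vertex at a time and compare the increments of $\log\tau_A$ and $G_A(0,0)$.

\begin{lemma}\label{lem:increment}
If $A\in\dsets$ and $a\in\p_eA$, then $G(a,a)-G^q(a,a)=\frac\pi8G(0,a)^2\,[1+O(\delta)]$.
\end{lemma}

\begin{proof}
Let $\xi=X(a)$, let $s$ be a scale of order one, and lift $\mathcal Q_{2s}$ to one sheet. The function $\frac\pi2(G-G^q)$ is harmonic in each variable on $\mathcal Q_s\times\mathcal Q_s$. By Lemmas~\ref{lem:green} and~\ref{lem:twisted} and \eqref{eq:explicit}, it differs there by $O(\delta)$ from
\[
G_\Omega-G^q_\Omega=2\log\left|\frac{\cos\frac14(z-\bar w)}{\cos\frac14(z-w)}\right|.
\]
At $z=w=\xi$, the mixed derivative of this expression in $\Im z$ and $\Im w$ is $1/4$. Apply Proposition~\ref{prop:first} in the first variable, uniformly in the second, and then in the second variable. This gives $\frac\pi2(G-G^q)(a,a)=g(a)^2[\frac14+O(\delta)]$.
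\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Let $\Lambda$ be a lattice square strictly containing $A$. Collapse $\Z^2\setminus\Lambda$ to a single root. Among the vertices of $\Lambda\setminus A$ adjacent to $A$, choose $x$ farthest from the root in the graph $\Z^2\setminus A$. Removing $x$ does not disconnect this graph. Indeed, a component cut off by $x$ would consist of vertices farther from the root, and so would not be adjacent to $A$. It would be a finite subset of $\Z^2$ with only one neighbor, which is impossible. Thus $A'=A\cup\{x\}\in\dsets$, and $x$ is a boundary vertex of $A'$.

By Cramer's rule and the Markov property,
\[
\frac{\tau_{A'}}{\tau_A}=\frac{G_{A'}(x,x)}{G^q_{A'}(x,x)},\qquad h:=G_{A'}(0,0)-G_A(0,0)=\frac{G_{A'}(0,x)^2}{G_{A'}(x,x)}=O(r_{A'}^{-1}).
\]
Lemma~\ref{lem:increment} and \eqref{eq:diag} now give
\[
\log\tau_{A'}-\log\tau_A=\tfrac\pi8h+O\big(h\,e^{-\pi G_{A'}(0,0)/4}\big).
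\]
Repeat this step until $\Lambda$ is reached. The errors add up to at most $C\int_{G_A(0,0)}^\infty e^{-\pi s/4}\,ds=O(r_A^{-1/2})$. So the values of $\log\tau-\frac\pi8G(0,0)$ for $A$ and for any larger square differ by $O(r_A^{-1/2})$. They therefore converge along squares exhausting $\Z^2$, and the value for $A$ is within $O(r_A^{-1/2})$ of the limit. The theorem follows from \eqref{eq:diag}.
\end{proof}

\section{The two determinants: proof of Theorem~\ref{thm:current}}\label{sect:current}

Put $\nu_k=v_k/g$ and $\Theta=g(a)g(b)/(\pi G(a,b))$. Directly from the definitions,
\begin{equation}\label{eq:JJ}
|J|=\frac{2\Theta}{\pi r}\,|\nu_1(b)-\nu_1(a)|,\qquad|J^q|=\frac{c_3\Theta}r\,\Big|\Im\big(\overline{\nu_{1/2}(a)}\,\nu_{1/2}(b)\big)\Big|,
\end{equation}
where $c_3>0$ depends only on $\det\mathsf M$. By Proposition~\ref{prop:first} and \eqref{eq:vk}, $\nu_k=e^{ikX}+O(\delta)$ on $\p_eA$.

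\begin{lemma}\label{lem:Theta}
For all distinct $a,b\in\p_eA$, $\Theta=[S+O(\delta)]^2$.
\end{lemma}

\begin{proof}
Suppose first that $S\ge K^2\delta$, so that $t=S/K$ is a scale. By \eqref{eq:Econf}, $\frac\pi2G=G_\Omega+O(\delta/t)$ on $\mathcal Q_t(X(a))\times\mathcal Q_t(X(b))$. Multiply by $t$ and apply Proposition~\ref{prop:first} in the first variable. This gives
\[
\frac{\pi G(a,y)}{2g(a)}=\p_YG_\Omega(a,y)+O(\delta/t^2),\qquad y\in\mathcal Q_t(X(b)).
\]
After multiplication by $t^2$, this is a matched pair in $y$. By \eqref{eq:explicit}, the mixed normal derivative of $G_\Omega$ at $(a,b)$, in the coordinate $F$, is $1/(2S^2)$. A second application of the proposition yields $\Theta^{-1}=S^{-2}+O(\delta/S^3)$. This proves the lemma when $S/\delta$ exceeds a large constant.

If $S/\delta$ is bounded, choose a scale $t\asymp\delta$ with $a,b\in\mathcal Q_{t/8}$. By \eqref{eq:hit} and \eqref{eq:lower},
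\[
G(a,b)\ge c\min_{B_t}G(a,\cdot)\,\min_{B_t}G(\cdot,b)\ge c\,g(a)g(b)/t^2,
\]
so $\Theta=O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:current}]
We have $|\nu_1(b)-\nu_1(a)|=2S+O(\delta)$. So the second claim follows from \eqref{eq:JJ} and Lemma~\ref{lem:Theta}.

For the first claim, exchange $a$ and $b$ if necessary, and choose a branch of $X$ with $0<X(b)-X(a)\le\pi$. For two consecutive edges of the arc from $a$ to $b$, Proposition~\ref{prop:second} shows that $\log\nu_k$ increases by $(ik+O(\delta))\sigma$. The number $\sigma\ge0$ is the same for $k=1$ and for $k=\frac12$. Let $\Sigma$ be the sum of these numbers along the arc. Then
\[
\nu_k(b)=\nu_k(a)\,e^{(ik+O(\delta))\Sigma},\qquad0\le\Sigma\le\pi+O(\delta).
\]
Since $\Sigma\asymp\sin(\Sigma/2)$, it follows that
\[
|\nu_1(b)-\nu_1(a)|=2\sin\tfrac\Sigma2\,[1+O(\delta)],\qquad\Im\big(\overline{\nu_{1/2}(a)}\,\nu_{1/2}(b)\big)=\sin\tfrac\Sigma2\,[1+O(\delta)].
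\]
Inserting these in \eqref{eq:JJ} completes the proof.
\end{proof}

\section{General domains: proof of Theorem~\ref{thm:limit}}\label{sect:limit}

We work in setting (II), with $\delta=n^{-1/2}$ and with the arcs $\beta_j$ of Section~\ref{sect:outline} fixed. Constants may depend on these arcs.

\subsection{Endpoints and cuts}

If $a\in D$, let $a_n$ be a vertex nearest to $na$. If $a\in\p D$, fix a Jordan domain $D_a\subset D$ that contains $0$ and agrees with $D$ near $a$. Let $F$ be the coordinate of Section~\ref{sect:boundary} for $\Omega=nD_a$. Follow the hyperbolic geodesic from $w_0$ to $na$ until it first leaves the squares of $A_n(D_a)$, and let $a_n$ be a boundary vertex whose square contains the exit point. Then $F(a_n)=F(na)+O(\delta)$, and $a_n/n\to a$.

Near $na$, no vertex of $A_n(D_a)$ has a neighbor in $A_n\setminus A_n(D_a)$. So Lemma~\ref{lem:BHP} and Proposition~\ref{prop:first} apply to functions on $A_n$ that are harmonic near $na$. We choose $b_n$ in the same way.

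To obtain a cut system for $A_n$, move the arcs $n(\beta_j\cap D)$ by a bounded distance onto the dual lattice, adjust their ends, and complete them outside the graph. Apart from boundedly many exceptions near ends and corners, the edges of $\mathcal E$ correspond to consecutive subarcs of $\beta$ of length $1/n$.

\subsection{The Pfaffian series}

For $z\in\beta$ put $\dd(z)=\dist(z,\p D\cup\{0\})$. The nontangential approach gives $\int_\beta\dd^{-1/2}|dz|<\infty$. In \eqref{eq:formula}, multiply $\lambda_{2i+3}$ by $\dd(z_i)^{-1/2}$ and $\lambda_{2i+4}$ by $\dd(z_i)^{1/2}$. This does not change the Pfaffians.

In Theorem~\ref{thm:identity}, replace the evaluations at the points $p_i$ by the following functionals $\lambda_i^n$. Each replacement involves entries of one color only, so it multiplies the Pfaffian by a determinant.
\begin{itemize}
\item Replace $u(0),u(1)$ by the components of $n^{1/2}\mathsf M\binom{u(0)}{u(1)}$. The factor is $n\det\mathsf M$.
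\item If $a\in\p D$, replace $u(a_n)$ by $u(a_n)/g(a_n)$, where $g=\frac\pi2G_{A_n}(\cdot,0)$. Do the same at $b$. These factors cancel against the same ones in the denominator $G(a_n,b_n)$.
\item For an edge $[x,y]\in\mathcal E$ located at $nz$, replace $u(x)$ and $Q(x,y)u(y)$ by
\[
\dd(z)^{-1/2}u(x),\qquad n\,\dd(z)^{1/2}\big(Q(x,y)u(y)-u(x)\big).
\]
The factor is $n$. Here $z\in\beta$ is chosen within $O(1/n)$ of $x/n$, with $\dd(z)\ge c/n$.
\end{itemize}
Put $\dd_i=1$ for $i\le4$, and otherwise let $\dd_i$ be the value of $\dd$ at the base point of $\lambda_i$.

Let $u$ be discrete harmonic, and let $U$ be harmonic, in a neighborhood of fixed macroscopic size of that base point. We assume that both vanish on the boundary, and that both are spinors near the cut. We claim that
\begin{equation}\label{eq:functional}
\begin{split}
&|\lambda_i^nu|\le C\max|u|,\qquad|\lambda_iU|\le C\max|U|,\\
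&|\lambda^n_iu-\lambda_iU|\le C\delta\,\dd_i^{-1/2}\qquad\text{if }|U|\le1\text{ and }|u-U(\cdot/n)|\le\delta .
\end{split}
\end{equation}
For $i=1,2$ this is Lemma~\ref{lem:branch}. For $i=3,4$ it is immediate at an interior point. At a boundary point it follows from Lemma~\ref{lem:BHP}(ii) and Proposition~\ref{prop:first}, applied to $u$ and to $g$ in $A_n(D_a)$ or $A_n(D_b)$. For $i>4$, the Beurling estimate and Lemma~\ref{lem:branch} bound $|u|$ by $C\dd_i^{1/2}\max|u|$ on a disk of radius $cn\dd_i$, and similarly for $U$. The claim then follows from the difference estimate on that disk, applied to $u$ and to $u-U(\cdot/n)$.

Base points of different colors are a macroscopic distance apart. By Lemma~\ref{lem:twisted}, we may therefore apply \eqref{eq:functional} to $\frac\pi2G^q$ in each variable in turn. For $c(i)\ne c(j)$ we find
\begin{equation}\label{eq:entries}
\tfrac\pi2(\lambda^n_i\otimes\lambda^n_j)G^q=(\lambda_i\otimes\lambda_j)G^q_D+O\big(\delta\,\dd_i^{-1/2}\dd_j^{-1/2}\big),
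\end{equation}
and both the discrete and the continuum entries are bounded. In the same way, Lemma~\ref{lem:green} gives $\frac\pi2(\lambda_3^n\otimes\lambda_4^n)G=(\lambda_3\otimes\lambda_4)G_D+O(\delta)$. The leading term is positive, by Hopf's lemma in the case of boundary points.

By Hadamard's inequality, a Pfaffian of order $2k+4$ with bounded entries is at most $(C(k+2))^{k/2+1}$. The same bound holds for its derivative with respect to any entry. Hence the series in \eqref{eq:formula} converges absolutely.

Each sum over $\mathcal E$ now carries a factor $1/n$, so it is the integral over $\beta$ of a step function, up to the exceptional edges. The factor $2^{-k}$ combines with $(2/\pi)^{k+2}$ from \eqref{eq:entries} to give a constant times $\pi^{-k}$. The error in \eqref{eq:entries} is integrable, since its two factors never involve the same integration variable. So the $k$th terms of the discrete and continuum series differ by at most $\delta\,(C(k+2))^{k/2+3}/k!$. Summing over $k$ gives
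\begin{equation}\label{eq:almost}
P(a_n,b_n;A_n)=\frac{c_4\,\tau_{A_n}}n\left[\frac{\GG_D(a,b)}{T_D}+O(\delta)\right],
\end{equation}
with an absolute constant $c_4>0$.

\subsection{The loop term}

\begin{lemma}\label{lem:tau}
We have $\tau_{A_n}=c_1n^{1/4}\,T_D\,[1+O(\delta)]$.
\end{lemma}

\begin{proof}
Choose a Jordan domain $D'\subset D$ that contains $\beta_0\cap D$ and agrees with $D$ near the end of this arc. Write $A=A_n$ and $A'=A_n(D')\in\dsets$. The Beurling estimate gives $r_{A'}=nr_{D'}[1+O(\delta)]$. By Theorem~\ref{thm:loops}, it remains to estimate $\tau_A/\tau_{A'}$.

Let $\beta'$ be a crosscut of $D'$ that closely surrounds $\beta_0\cap D$, and that is polygonal and nontangential like the other arcs. Let $\chi$ be the indicator of the vertices of $A'$ enclosed by its lattice version. The commutator $\Gamma=L_{A'}\chi-\chi L_{A'}$ is antisymmetric and is supported on the edges crossing $\beta'$. Put
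\[
\mathsf W=G_{A'}-G^q_{A'},\qquad\mathsf R=G_A-G_{A'},\qquad\mathsf Z=L^q-L,\qquad\mathsf T=(I+\mathsf ZG_{A'})^{-1}\mathsf Z,
\]
all regarded as matrices indexed by $A'$. Then $\mathsf W=G_{A'}\mathsf TG_{A'}$ and $\mathsf T=\chi\mathsf T\chi$. Since $\mathsf R$ is harmonic in each variable, $\chi\mathsf R\chi=-G_{A'}\Gamma\mathsf R\Gamma G_{A'}$. Hence
\begin{equation}\label{eq:fredholm}
\frac{\tau_A}{\tau_{A'}}=\frac{\det(I+\mathsf ZG_A)}{\det(I+\mathsf ZG_{A'})}=\det(I+\mathsf T\mathsf R)=\det\begin{pmatrix}I&\mathsf W\Gamma\\ \mathsf R\Gamma&I\end{pmatrix}.
\end{equation}

Near $\beta'\times\beta'$, the kernels $\frac\pi2\mathsf W$ and $\frac\pi2\mathsf R$ are bounded, harmonic in each variable, and within $O(\delta)$ of their continuum analogues. For $\mathsf W$ this follows from Lemmas~\ref{lem:green} and~\ref{lem:twisted}. For $\mathsf R$ it follows from Lemma~\ref{lem:green} away from the diagonal, and then near the diagonal from the maximum principle, \eqref{eq:consistent} and \eqref{eq:time}.

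We can write $\Gamma=\frac1{4n}\sum(\lambda\otimes\lambda'-\lambda'\otimes\lambda)$, where the sum is over the edges crossing $\beta'$, and $\lambda,\lambda'$ are the two functionals attached to an edge in the previous subsection. So \eqref{eq:fredholm} equals $\det(I+\mathsf K/n)$ for a matrix $\mathsf K$ of order $O(n)$ with vanishing diagonal blocks. Its entries are bounded and satisfy the analogue of \eqref{eq:entries}. Expand in principal minors and use Hadamard's inequality as before. It follows that $\tau_A/\tau_{A'}$ is within $O(\delta)$ of a limit.

To identify the limit, recall that $\frac12\log(\tau_A/\tau_{A'})$ is the loop measure of the odd loops in $A$ that leave $A'$. These loops have macroscopic diameter. On such loops in a bounded region, the rescaled random walk loop measure converges to $\mu$ in the uniform topology \cite{LTF}. Moreover, $\mu$-almost every loop avoids $0$ and crosses each curve of $\p D$ or $\p D'$ that it touches. So the limit is $T_D/r_{D'}^{1/4}$.
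\end{proof}

\subsection{Properties of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{eq:almost} and Lemma~\ref{lem:tau},
\[
n^{3/4}P(a_n,b_n;A_n)=c_1c_4\,\GG_D(a,b)+O(n^{-1/2}).
\]
In particular, $\GG_D(a,b)$ does not depend on $w_\infty$ or on the arcs.

\emph{The chordal case.} If $D$ is simply connected and $a,b\in\p D$, take $\beta_1,\beta_2$ outside $D$. Only the term $k=0$ remains. By \eqref{eq:explicit}, its absolute value is $4S/r_D$, while $(\lambda_3\otimes\lambda_4)G_D=1/(2S^2)$ and $T_D=r_D^{1/4}$. So $\GG_D=r_D^{-3/4}S^3$. Comparing with Theorem~\ref{thm:main} in a square shows that $c_1c_4=c_0$.

\emph{Covariance.} The map $\varphi$ extends to a homeomorphism of the sphere, and so carries cut systems to cut systems. As a function of $z_i$, the integrand in \eqref{eq:formula} is a sum of terms $U\p_nU'-U'\p_nU$, where $U,U'$ are harmonic near the arc and vanish on $\p D$. The integral of such a term is conformally invariant. By Green's formula, applied in a conformal image with analytic boundary, it is also unchanged when the arc is deformed with its boundary endpoints sliding along $\p D$. So the image arcs may be replaced by polygonal ones. The kernels, the measure $\mu$ and the functionals $\lambda_3,\lambda_4$ are conformally invariant. Passing from $D$ to $\varphi(D)$ thus multiplies $T_D$ by $|\varphi'(0)|^{1/4}$, and multiplies the Pfaffians by $|\varphi'(0)|^{-1}$ through $\lambda_1,\lambda_2$. This is the stated rule.

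\emph{Positivity.} Let $B=B(0,\kappa n)$, where $\kappa$ is small. Fix a simple curve from $a$ to $b$ in $D$ whose dilation by $n$ meets $B$ in a diameter. With probability at least $c$, the walk $\omega$ follows the dilated curve to within a prescribed small multiple of $n$, up to reparametrization. In the bulk this follows from the invariance principle. At a boundary endpoint, take fixed scales $s\ll t$. By \eqref{eq:hit}, \eqref{eq:lower} and Lemma~\ref{lem:BHP}(ii), the walk from $a_n$ reaches $B_s$ before leaving $\mathcal Q_t$ with probability at least $(c/s-C/t)g(a_n)$. This matches the factor $g(a_n)$ in $G(a_n,b_n)$. Consequently, the event $\mathcal T$ that $\eta$ follows the curve closely has probability at least $c$.

Let $\gamma$ consist of the parts of $\eta$ before its first visit and after its last visit to $\frac13B$. Given $\gamma$, the middle part $\eta'$ is a LERW in $A_n\setminus\gamma$. On $\mathcal T$, the component $A'$ of $0$ in $(B\cap\Z^2)\setminus\gamma$ belongs to $\dsets$ and has $r_{A'}\asymp n$. The endpoints of $\eta'$ are boundary vertices of $A'$ with $S\ge c$, and $\eta'\subset\frac23B$.

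The loop factor in \eqref{eq:weight} is at least as large in $A_n\setminus\gamma$ as in $A'$. For paths in $\frac23B$ the two factors are comparable, since the loops of macroscopic diameter in $A_n$ have bounded measure. Theorem~\ref{thm:main} in $A'$ therefore gives
\[
\Prob(e\subset\eta\mid\gamma)\ge c\,n^{-3/4}\,\Prob(\mathcal T\mid\gamma).
\]
Taking expectations shows that $\GG_D(a,b)>0$.
\end{proof}

\end{document}
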